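\documentclass[a4paper,11pt]{article}

\title{On some groups with an Anosov element and no free subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\diff}{Diff}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{obs}[teo]{Remark}

\begin{document}

\maketitle

\begin{abstract}
Let $A$ be a linear Anosov map of the torus $\T^2$. By a theorem of Hurtado and Xue, a group of $C^1$ diffeomorphisms containing $A$ either has a non-abelian free subgroup or virtually preserves one of the foliations of $A$. We show that this dichotomy cannot be improved to the classical Tits alternative. For every $\alpha<1$ we find a $C^{1+\alpha}$ diffeomorphism $f$, arbitrarily close to the identity, such that $\langle A,f\rangle$ has no non-abelian free subgroup and is not virtually solvable. The main tool is a theorem of Brin--Squier type for compact families of diffeomorphisms of the line that are affine outside a porous set. We also give examples on tori of every dimension, and examples containing any given pseudo-Anosov map.
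\end{abstract}

\section{Introduction}

A group satisfies the \emph{Tits alternative} if each of its finitely generated subgroups is virtually solvable or contains the free group $F_2$ on two generators. J.~Tits \cite{tits} proved that linear groups have this property. Groups of diffeomorphisms do not have it in general. Indeed, Thompson's group $F$ is not virtually solvable, M.~Brin and C.~Squier \cite{bs} showed that it does not contain $F_2$, and \'E.~Ghys and V.~Sergiescu \cite{gs} made it act faithfully and smoothly on the circle. In dimension one there is a substitute, due to G.~Margulis \cite{mar}: a group of circle homeomorphisms contains $F_2$ or preserves a probability measure.

In higher dimensions one may hope to recover the Tits alternative for groups that contain a hyperbolic element, since such elements are the usual source of free subgroups. S.~Hurtado and J.~Xue \cite{hx} proved that a subgroup of $\diff^1(\T^2)$ containing an Anosov diffeomorphism either contains $F_2$, or has a subgroup of index at most two that preserves the stable or the unstable foliation of that diffeomorphism. They used this to show that certain Abelian-by-cyclic actions are conjugate to affine ones, up to finite index. J.~Bowden, S.~Hensel and R.~Webb \cite{bhw} obtained a dichotomy of the same kind for groups containing a pseudo-Anosov map. These results leave open whether the classical alternative holds:

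\begin{quote}
\emph{If a finitely generated subgroup of $\diff^1(\T^2)$ contains an Anosov diffeomorphism and does not contain $F_2$, must it be virtually solvable?}
\end{quote}

In this paper we show that the answer is negative. Consider a hyperbolic matrix $A\in GL(d,\Z)$, $d\geq 2$, that has a real eigenvalue and whose characteristic polynomial is irreducible over $\Q$. Such matrices exist for every $d$, and for $d=2,3$ every hyperbolic matrix is of this kind. Given $0<\alpha<1$, we construct a $C^{1+\alpha}$ diffeomorphism $f$ of $\T^d$ such that
\begin{itemize}
\item $\langle A,f\rangle$ does not contain $F_2$, and
\item a subgroup of $\langle A,f\rangle$ maps onto Thompson's group $F$.
\end{itemize}
So $\langle A,f\rangle$ is not virtually solvable. In fact it satisfies no law and is not elementary amenable. The map $f$ can be taken as close to the identity as we wish, with support in any prescribed open set (Theorem \ref{main}). The absence of free subgroups is not limited to special choices of $f$: among the $C^1$ diffeomorphisms that fix the origin and move points along an eigendirection of $A$, there is a dense subgroup that generates with $A$ a group not containing $F_2$ (Corollary \ref{dense}). We also obtain examples containing any given pseudo-Anosov map of a closed orientable surface (Theorem \ref{pa}). Our maps are not of class $C^2$, and we do not decide the question for $C^2$ or smoother groups (see Remark \ref{c2}).

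The map $f$ preserves each leaf of a linear foliation, and is affine along the leaf away from a porous set. Groups that act along the orbits of a flow by piecewise linear maps were considered by N.~Matte Bon and M.~Triestino \cite{mt}. To exclude free subgroups we follow the scheme of Brin and Squier \cite{bs}, used also by N.~Monod \cite{monod} for piecewise projective maps: first find a non-trivial word that is the identity near the common fixed points, and then displace its support. The way we assemble local relations into a global one is similar to that of V.~Nekrashevych \cite{nek}.

The new point is the first step. In \cite{bs} and \cite{monod} it is immediate, because the groups of germs are solvable. Here the non-affine points accumulate, and fixed points collide as the leaf varies. We shall see in Lemma \ref{local} that, after rescaling, porosity lets us use the metabelian law of the affine group at every point and every scale, with a single word.

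\section{Preliminaries}\label{s:prelim}

We collect here the facts from the literature that are used in the proofs. Recall that subgroups of free groups are free, and that two elements of a free group either generate a copy of $F_2$ or lie in a common cyclic subgroup. Recall also that a non-trivial normal subgroup of a non-abelian free group is non-abelian. The following standard lemma will be used many times.

\begin{lema}\label{normal}
In a free group, a finite intersection of non-trivial normal subgroups is non-trivial.
\end{lema}

\begin{proof}
It suffices to consider two subgroups. Take non-trivial elements $v$ and $w$, one in each. If $[v,w]\neq 1$, this commutator lies in both subgroups. Otherwise $v$ and $w$ have a common non-trivial power.
\end{proof}

Next we state the two results on Thompson's group that we need. The first is the case of two generators of a theorem of S.~Kim, T.~Koberda and Y.~Lodha \cite{kkl}.

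\begin{teo}\label{chain}
Let $x_1<x_2<x_3<x_4$, and let $g_1,g_2$ be increasing homeomorphisms of $[x_1,x_4]$ with $g_i(x)\geq x$ for all $x$. Assume that the points moved by $g_1$ are those of $(x_1,x_3)$, and the points moved by $g_2$ are those of $(x_2,x_4)$. Then $\langle g_1^N,g_2^N\rangle$ is isomorphic to $F$ for all large $N$.
\end{teo}

For the second, see \cite{bs} and \cite[Section 4]{cfp}.

\begin{teo}\label{thompson}
The group $F$ satisfies no law and is not elementary amenable.
\end{teo}

Both properties pass to any group having a subgroup that maps onto $F$, and each of them prevents virtual solvability.

Finally, let $h$ be an orientation preserving pseudo-Anosov homeomorphism of a closed orientable surface $S$ of genus at least two, and let $\Sigma$ be its set of singularities, which is finite and non-empty. We refer to \cite{flp} for the following.

\begin{teo}\label{flat}
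There is an atlas of $S\setminus\Sigma$ with transition maps $z\mapsto\pm z+c$, in which $h$ has the form $(x,y)\mapsto \pm(\lambda x,\lambda^{-1}y)+c$ with $\lambda>1$. The horizontal foliation has no closed leaves, and each of its half-leaves either ends at a point of $\Sigma$ or is dense in $S$.
\end{teo}

\section{Porous sets}\label{s:porous}

Let $0<c<1$. A closed set $E\subset\R$ is \emph{$c$-porous} if every interval $J$ with $0<|J|\leq 1$ contains an open interval of length $c|J|$ that is disjoint from $E$. For a function $u:\R\to\R$ we denote by $B(u)$ the closed set of points that have no neighbourhood on which $u$ is affine. Note that $u$ is affine on each interval disjoint from $B(u)$. For functions $u,v$ and homeomorphisms $g,k$ of $\R$ we have
\begin{equation}\label{bend}
\begin{gathered}
B(u+v)\subset B(u)\cup B(v),\qquad B(g^{-1})=g(B(g)),\\
B(g\circ k)\subset B(k)\cup k^{-1}(B(g)).
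\end{gathered}
\end{equation}

\begin{lema}\label{porous}
Let $E$ be $c$-porous and $E'$ be $c'$-porous. Then:
\begin{enumerate}
\item $E\cup E'$ is $cc'$-porous;
\item if $g$ is a $\Lambda$-bi-Lipschitz homeomorphism of $\R$, then $g(E)$ is $c\Lambda^{-2}$-porous.
\end{enumerate}
\end{lema}

\begin{proof}
For the first item, take a subinterval of $J$ that misses $E$, and inside it one that misses $E'$. For the second, $g^{-1}(J)$ contains an interval of length $|J|/\Lambda\leq 1$. This contains an open interval of length $c|J|/\Lambda$ that misses $E$, and its image by $g$ has length at least $c|J|/\Lambda^2$.
\end{proof}

Let $Y$ be a compact metric space. We denote by $\cP(Y)$ the set of families $g=(g_y)_{y\in Y}$ of increasing $C^1$ diffeomorphisms of $\R$ such that:
\begin{itemize}
\item $g_y(x)$ and $g_y'(x)$ are continuous functions of $(y,x)$;
\item there is $\Lambda\geq 1$ with $\Lambda^{-1}\leq g_y'(x)\leq\Lambda$ for all $(y,x)$;
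\item there is $c>0$ such that $B(g_y)$ is $c$-porous for all $y$.
\end{itemize}
The constants $\Lambda$ and $c$ may depend on $g$. By \eqref{bend} and Lemma \ref{porous}, $\cP(Y)$ is a group under composition. It acts faithfully by homeomorphisms of $Y\times\R$, through $g(y,x)=(y,g_y(x))$. The \emph{support} of $g$ is the closure of the set of points it moves, and $\cP_c(Y)$ is the subgroup of elements with compact support.

All our examples will be built from the function in the next lemma.

\begin{lema}\label{psi}
For each $0<\alpha<1$ there is a function $\psi:\R\to\R$ of class $C^{1+\alpha}$ that is positive on $(0,4)$, vanishes elsewhere, and has $B(\psi)$ $c$-porous for some $c$.
\end{lema}

\begin{proof}
Put $\rho=2^{-1/\alpha}<1/2$. Let $C\subset[0,1]$ be the Cantor set obtained by keeping, in each interval of the construction, the two end subintervals of relative length $\rho$. Let $\kappa$ be its Cantor function, extended by $0$ to the left and by $1$ to the right. It is locally constant outside $C$, and increases by $2^{-k}=(\rho^k)^{\alpha}$ on each of the $2^k$ intervals of generation $k$. An interval of length at most $\rho^k$ meets at most three of these, so $\kappa$ is $\alpha$-H\"older.

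Let us check that $C$ is porous. Take $J$ with $|J|\leq 1$. If the middle third of $J$ misses $C$ we are done. Otherwise take a point of $C$ in it, and the least $k$ with $\rho^k\leq|J|/3$. The interval of generation $k$ through that point lies in $J$, and its central gap has length $(1-2\rho)\rho^k\geq(1-2\rho)\rho|J|/3$.

The function $\theta(t)=\kappa(t)-\kappa(t-1)$ is positive on $(0,2)$ and zero elsewhere. We define
$$\psi(x)=\int_{x-2}^{x}\theta(t)\,dt .$$
It is positive exactly on $(0,4)$. Its derivative $\theta(x)-\theta(x-2)$ is $\alpha$-H\"older and is locally constant outside $C+\{0,1,2,3\}$, which is porous by Lemma \ref{porous}.
\end{proof}

\section{Relations in families of interval maps}\label{s:families}

In this section $Y$ is a compact metric space, and our goal is the following.

\begin{teo}\label{nofree}
The group $\cP_c(Y)$ does not contain $F_2$.
\end{teo}

The proof takes three lemmas. They produce a relation first near a common fixed point, then near all the common fixed points on a line $\{y\}\times\R$, and then near the whole line. The first one does not require compact support.

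\begin{lema}\label{local}
Let $H\subset\cP(Y)$ be a non-abelian free group that fixes a point $(y_0,x_0)$. Then some non-trivial element of $H$ is the identity on a neighbourhood of $(y_0,x_0)$ in $Y\times\R$.
\end{lema}

\begin{proof}
The map $g\mapsto g_{y_0}'(x_0)$ is a homomorphism from $H$ to an abelian group. Passing to a subgroup of its kernel, we may assume that $H$ is freely generated by two elements $a,b$ with
$$a_{y_0}'(x_0)=b_{y_0}'(x_0)=1 .$$
Take $c$ such that $B(a_y)\cup B(b_y)$ is $c$-porous for all $y$.

We begin by choosing the element. Let $D=[H,H]$. Fix a non-trivial $w\in[D,D]$, let $\ell$ be its length as a word in $a^{\pm1},b^{\pm1}$, and fix an integer $L\geq 2(\ell+4)/c$. Consider the finitely many elements
$$w_{s,k}=s^{-k}ws^{k}\in D,\qquad s\in\{a,b\},\quad |k|\leq L .$$
By Lemma \ref{normal} there is a non-trivial $W\in D$ that belongs, for every such $s$ and $k$, to the normal closure of $w_{s,k}$ \emph{in $D$}.

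Suppose that $W$ moves each point of a sequence $(y_n,x_n)\to(y_0,x_0)$. The numbers
$$\delta_n=\max\{|a_{y_n}(x_n)-x_n|,\ |b_{y_n}(x_n)-x_n|\}$$
are positive, since $(y_n,x_n)$ is not fixed by $H$. They tend to zero, since $(y_0,x_0)$ is fixed. For $g\in H$ we set
$$g^{(n)}(t)=\frac{g_{y_n}(x_n+\delta_nt)-x_n}{\delta_n},$$
so that $g\mapsto g^{(n)}$ is an action of $H$ on $\R$, and
\begin{equation}\label{moved}
W^{(n)}(0)\neq 0\quad\mbox{for all }n .
\end{equation}

The derivatives of $a^{(n)}$ and $b^{(n)}$ tend to $1$ uniformly on compact sets, and $\max\{|a^{(n)}(0)|,|b^{(n)}(0)|\}=1$. Passing to a subsequence, $a^{(n)}$ and $b^{(n)}$ converge to translations uniformly on compact sets. As they are monotone, so do their inverses. Thus there is a homomorphism $\tau:H\to\R$, with $\max\{|\tau(a)|,|\tau(b)|\}=1$, such that for each $g\in H$
\begin{equation}\label{limit}
g^{(n)}(t)\to t+\tau(g)\quad\mbox{uniformly on compact sets.}
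\end{equation}

Now we use porosity. For large $n$ the interval $[x_n,x_n+L\delta_n]$ has length at most $1$, so it contains an open interval of length $2(\ell+4)\delta_n$ on which both $a_{y_n}$ and $b_{y_n}$ are affine. After rescaling, the centre of this interval is within distance $1$ of an integer $m\in[0,L]$. Passing to a further subsequence, $m$ does not depend on $n$. Then $a^{(n)}$ and $b^{(n)}$ agree on
$$J=(m-\ell-3,\ m+\ell+3)$$
with increasing affine maps $\hat a_n$ and $\hat b_n$ of $\R$.

Apply the letters of $w$ one at a time to a point $t\in[m-2,m+2]$. By \eqref{limit}, if $n$ is large, then for every such $t$ all the points visited lie in $J$. Each step has both its initial and final points in $J$, so it is given by the corresponding map among $\hat a_n^{\pm1},\hat b_n^{\pm1}$. The affine group is metabelian and $w\in[D,D]$, so the word $w$ evaluated at $(\hat a_n,\hat b_n)$ is the identity. We conclude that $w^{(n)}$ is the identity on $[m-2,m+2]$ for large $n$.

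Choose $s\in\{a,b\}$ with $\tau(s)=\pm1$, and put $k=m\tau(s)$. Then $|k|\leq L$ and $\tau(s^k)=m$. By \eqref{limit}, $(s^k)^{(n)}$ takes $[-1,1]$ into $[m-2,m+2]$ for large $n$. Hence
\begin{equation}\label{trivial}
w_{s,k}^{(n)}\ \mbox{ is the identity on }[-1,1]\mbox{ for large }n .
\end{equation}

By the choice of $W$ we can write
$$W=\prod_{i=1}^{r} g_i^{-1}\,w_{s,k}^{\pm1}\,g_i\qquad\mbox{with } g_1,\dots,g_r\in D,$$
and this expression does not depend on $n$. Since $\tau$ vanishes on $D$, we have $g_i^{(n)}(0)\to 0$ for each $i$. So by \eqref{trivial} each factor fixes $0$ in the $n$-th action, when $n$ is large. This contradicts \eqref{moved}.
\end{proof}

For the rest of the section we assume that $H\subset\cP_c(Y)$ is free of rank two, and look for a contradiction. Fix a compact interval $I$ such that $H$ acts trivially outside $Y\times I$. For an $H$-invariant set $X\subset Y\times\R$, let $N(X)$ be the set of elements of $H$ that are the identity on some neighbourhood of $X$ in $Y\times\R$. It is a normal subgroup of $H$, and $N(X\cup X')=N(X)\cap N(X')$. So Lemma \ref{normal} gives
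\begin{equation}\label{union}
N(X_1),\dots,N(X_r)\neq 1\ \Longrightarrow\ N(X_1\cup\dots\cup X_r)\neq 1 .
\end{equation}
For $y\in Y$ we write $R_y=\{y\}\times\R$, and denote by $Z_y$ the set of points of $R_y$ fixed by $H$.

\begin{lema}\label{fixed}
$N(Z_y)\neq 1$ for every $y\in Y$.
\end{lema}

\begin{proof}
Every subset of $Z_y$ is invariant. By Lemma \ref{local}, each point of $Z_y$ lies in a relatively open set $X\subset Z_y$ with $N(X)\neq1$. Finitely many of these cover the compact set $Z_y\cap(Y\times I)$, and $N(Z_y\setminus(Y\times I))=H$. We conclude by \eqref{union}.
\end{proof}

\begin{lema}\label{line}
$N(R_y)\neq 1$ for every $y\in Y$.
\end{lema}

\begin{proof}
Take a non-trivial $w\in N(Z_y)$ and let $E$ be its support. It is compact and disjoint from $Z_y$, so it meets only finitely many components $J_1,\dots,J_r$ of $R_y\setminus Z_y$. These are bounded $H$-invariant intervals. The set $X=R_y\setminus\bigcup_iJ_i$ is invariant and misses $E$, so $w\in N(X)$. By \eqref{union} it remains to show that $N(J)\neq1$ for each $J=J_i$.

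The supremum of an $H$-orbit in $J$ is fixed by $H$, so it is the right endpoint of $J$. Hence some $g\in H$ takes the minimum of the compact set $E\cap J$ beyond its maximum. Put $v=gwg^{-1}$, whose support is $g(E)$. The compact set $T=E\cap g(E)$ is disjoint from $J$. Since $J$ is invariant, the set
$$O=\{p\in Y\times\R:\ p,\ w(p),\ v(p)\notin T\}$$
is an open neighbourhood of $J$.

We claim that $vw=wv$ on $O$. This is clear at points outside $E\cup g(E)$. If $p\in O\cap E$, then $p$ and $w(p)$ lie in $E\setminus T$, so both are fixed by $v$, and $vw(p)=w(p)=wv(p)$. The case $p\in O\cap g(E)$ is symmetric. Thus $(vw)^{-1}wv\in N(J)$.

If this element were trivial, $v$ and $w$ would have a common non-trivial power. An increasing homeomorphism of $\R$ has the same fixed points as each of its non-zero powers, so we would get $g(E)=E$. This is impossible, because $E$ meets $J$ and $T$ does not.
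\end{proof}

\begin{proof}[Proof of Theorem \ref{nofree}]
By Lemma \ref{line}, for each $y\in Y$ there is a non-trivial element of $H$ whose support misses $R_y$. That support is compact, so it misses $V_y\times\R$ for some neighbourhood $V_y$ of $y$. Hence the action of $H$ on $V_y\times\R$ has non-trivial kernel. Finitely many of the $V_y$ cover $Y$. By Lemma \ref{normal} the corresponding kernels share a non-trivial element, which then acts trivially on $Y\times\R$. This is a contradiction.
\end{proof}

\section{Examples on tori}\label{s:tori}

Throughout this section $A\in GL(d,\Z)$, $d\geq 2$, is a hyperbolic matrix with irreducible characteristic polynomial, and $e\in\R^d$ is a unit vector with $Ae=\lambda e$, $\lambda\in\R$. We also fix $0<\alpha<1$. We shall prove:

\begin{teo}\label{main}
Let $U\subset\T^d$ be a non-empty open set. There is a $C^{1+\alpha}$ diffeomorphism $f$ of $\T^d$, supported in $U$ and arbitrarily $C^{1+\alpha}$-close to the identity, such that $\langle A,f\rangle$ does not contain $F_2$ and has a subgroup that maps onto $F$. In particular, $\langle A,f\rangle$ is not virtually solvable.
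\end{teo}

\subsection{Maps along the leaves}\label{s:leaves}

The rational linear forms that vanish on $e$ make up a proper $A$-invariant subspace, which is zero by irreducibility. So the coordinates of $e$ are rationally independent. It follows that for every $p\in\T^d$ the map $t\mapsto p+te$ is injective, and that the images of both half-lines are dense.

For a $C^1$ function $u:\T^d\to\R$ with $\partial_eu>-1$ we define
$$f_u(p)=p+u(p)e .$$
This map has Jacobian $1+\partial_eu>0$ and is homotopic to the identity, so it is a $C^1$ diffeomorphism. It determines $u$, and its fixed points are the zeros of $u$. We have
\begin{equation}\label{rules}
f_u\circ f_v=f_{v+u\circ f_v},\qquad f_u^{-1}=f_{-u\circ f_u^{-1}},\qquad Af_uA^{-1}=f_{\lambda\, u\circ A^{-1}} .
\end{equation}
Thus these maps form a group $\cL$, which is normalized by $A$. To $g=f_u$ we associate the family of diffeomorphisms of the line
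$$g_p(t)=t+u(p+te),\qquad p\in\T^d .$$
It is characterized by $g(p+te)=p+g_p(t)e$, so the map $g\mapsto(g_p)_p$ is an injective homomorphism.

Let $\cV$ be the set of $u\in C^1(\T^d)$ for which there is $c>0$ such that $B(t\mapsto u(p+te))$ is $c$-porous for all $p$. By \eqref{bend} and Lemma \ref{porous}, $\cV$ is a vector space that contains the constants and is invariant under translations and under composition with $A^{\pm1}$. The set
$$\cQ=\{f_u\in\cL:\ u\in\cV\}$$
consists of the elements of $\cL$ whose associated family lies in $\cP(\T^d)$. So it is a group, and $A$ normalizes it by \eqref{rules}. For $K\subset\T^d$, let $\cQ_K$ be the subgroup of $\cQ$ that fixes $K$ pointwise.

\begin{teo}\label{torus}
If $K\neq\emptyset$ and $A(K)=K$, then the group $\langle\cQ_K,A\rangle$ does not contain $F_2$.
\end{teo}

\begin{proof}
The subgroup $\cQ_K$ is normal with cyclic quotient, so it is enough to show that it does not contain $F_2$. Suppose that it contains a non-abelian free group, and take $p_0\in K$. Viewed in $\cP(\T^d)$, this free group fixes $(p_0,0)$. By Lemma \ref{local}, its elements that are the identity near $p_0$ in $\T^d$ form a non-trivial normal subgroup, which is therefore non-abelian. Taking two non-commuting elements there, we get a free group $H\subset\cQ$ of rank two that acts trivially on an open set $O\ni p_0$.

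Let $p\in\T^d$. Both half-lines through $p$ are dense, so there are $t_1<0<t_2$ and a compact neighbourhood $Y$ of $p$ such that $q+t_1e$ and $q+t_2e$ lie in $O$ for all $q\in Y$. For $g\in H$ and $q\in Y$, the map $g_q$ is then the identity near $t_1$ and near $t_2$. Let $\bar g_q$ be equal to $g_q$ on $[t_1,t_2]$ and to the identity elsewhere. Then $g\mapsto(\bar g_q)_{q\in Y}$ is a homomorphism $H\to\cP_c(Y)$. Its kernel is non-trivial by Theorem \ref{nofree}, and fixes every point of $Y$.

We cover $\T^d$ by finitely many such sets $Y$. Lemma \ref{normal} then gives a non-trivial element of $H$ that fixes every point of $\T^d$, which is absurd.
\end{proof}

\subsection{Construction of the generator}\label{s:generator}

Write the vectors of $\R^d$ as $xe+y$, with $x\in\R$ and $y\in e^{\perp}$. Let $\psi$ be given by Lemma \ref{psi}, and let $\chi\geq0$ be a smooth compactly supported function on $e^\perp$ with $\chi(0)=1$. For $\eta>0$ and $q\in\T^d$ we define
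$$\beta_\eta(q)=\sum\psi(x/\eta)\,\chi(y/\eta),$$
where the sum runs over the lifts $xe+y$ of $q$. This is a $C^{1+\alpha}$ function, whose support shrinks to the origin as $\eta\to0$.

\begin{lema}\label{beta}
$\beta_\eta\in\cV$ for every $\eta>0$.
\end{lema}

\begin{proof}
Let $J$ be an interval with $|J|\leq1$. On a neighbourhood of $J$, the function $t\mapsto\beta_\eta(p+te)$ is a linear combination of at most $r$ translates of $\psi(t/\eta)$, where $r$ does not depend on $p$ or $J$. So the statement follows from \eqref{bend} and Lemma \ref{porous}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $A$ preserves volume, there is $k\geq1$ with $U\cap A^k(U)\neq\emptyset$. Take a point $p$ of this open set that is not fixed by $A^k$, and an open ball $V$ around $p$ such that
$$V\cup A^{-k}(V)\subset U\setminus\{0\}\qquad\mbox{and}\qquad V\cap A^{\pm k}(V)=\emptyset .$$
Put
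$$u_1(q)=\epsilon\,\beta_\eta(q-p),\qquad u_2(q)=\epsilon\,\beta_\eta(q-p-2\eta e).$$
We fix $\eta$ so small that $u_1$ and $u_2$ are supported in $V$, the segment $\sigma=p+[0,6\eta]e$ lies in $V$, and
\begin{equation}\label{segment}
u_1(p+xe)=\epsilon\,\psi(x/\eta),\qquad u_2(p+xe)=\epsilon\,\psi(x/\eta-2)
\end{equation}
for $0\leq x\leq6\eta$. Then we define
$$f=f_u,\qquad\mbox{where }\ u=u_1+\lambda^{-k}\,u_2\circ A^k .$$
For small $\epsilon>0$ we have $\partial_eu>-1$, so $f$ is a $C^{1+\alpha}$ diffeomorphism supported in $U\setminus\{0\}$. It tends to the identity in the $C^{1+\alpha}$ topology as $\epsilon\to0$. By Lemma \ref{beta} it lies in $\cQ_{\{0\}}$, so $\langle A,f\rangle$ does not contain $F_2$ by Theorem \ref{torus}.

By \eqref{rules}, the map $A^kfA^{-k}$ corresponds to the function $\lambda^k u_1\circ A^{-k}+u_2$. On $V$ this function equals $u_2$, while $u$ equals $u_1$. So \eqref{segment} shows that $f$ and $A^kfA^{-k}$ preserve $\sigma$. In the coordinate $x$ they push to the right the points of $(0,4\eta)$ and of $(2\eta,6\eta)$ respectively, and fix the other points. By Theorem \ref{chain}, for large $N$ restriction to $\sigma$ maps $\langle f^N,A^kf^NA^{-k}\rangle$ onto a copy of $F$. The last assertion follows from Theorem \ref{thompson}.
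\end{proof}

The same functions give the density statement announced in the Introduction. Let $\cL_0$ be the stabilizer of the origin in $\cL$.

\begin{cor}\label{dense}
The group $\cL_0$ has a $C^1$-dense subgroup $G$, consisting of $C^{1+\alpha}$ diffeomorphisms, such that $\langle G,A\rangle$ does not contain $F_2$.
\end{cor}

\begin{proof}
Let $G$ be the group of $C^{1+\alpha}$ elements of $\cQ_{\{0\}}$. By Theorem \ref{torus} we only need to check density. Take $f_u\in\cL_0$. As $\eta\to0$, the convolution of $u$ with $\beta_\eta/\!\int\beta_\eta$ tends to $u$ in $C^1$. For fixed $\eta$, this convolution is the $C^1$ limit of its Riemann sums, which are linear combinations of translates of $\beta_\eta$. So $u$ is a $C^1$ limit of $C^{1+\alpha}$ functions $v_j\in\cV$. Since $u(0)=0$, we may subtract constants to get $v_j(0)=0$. For large $j$ we have $\partial_ev_j>-1$, so $f_{v_j}\in G$, and these maps tend to $f_u$.
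\end{proof}

\begin{obs}
The global fixed point is not essential. Take for $K$ an infinite minimal set of $A$. Every point outside $K$ is moved by a $C^{1+\alpha}$ element of $\cQ_K$, built from a translate of $\beta_\eta$, and has an infinite orbit under that element. Thus Theorem \ref{torus} also gives groups of $C^{1+\alpha}$ diffeomorphisms that contain $A$, do not contain $F_2$, and have no finite orbit.
\end{obs}

\begin{obs}\label{c2}
The construction cannot reach class $C^2$. A porous set has no density points, so it has measure zero. If $u\in\cV$ has a Lipschitz derivative, it is then affine along each line $p+\R e$. Being bounded, it is constant on these dense lines, and so on $\T^d$.
\end{obs}

\section{Applications to pseudo-Anosov maps}\label{s:pa}

Theorem \ref{nofree} applies just as well to singular foliations. Let $h$, $S$ and $\Sigma$ be as in Theorem \ref{flat}, and give $S$ a smooth structure compatible with the charts of that theorem.

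\begin{teo}\label{pa}
For every $0<\alpha<1$ there is a $C^{1+\alpha}$ diffeomorphism $f$ of $S$, supported in $S\setminus\Sigma$, such that the group of homeomorphisms $\langle h,f\rangle$ does not contain $F_2$ and has a subgroup that maps onto $F$.
\end{teo}

By a \emph{rectangle} we mean an embedded copy of $[0,l]\times[0,l']$ in $S\setminus\Sigma$ whose coordinates are compatible with the atlas. We call \emph{bump} a diffeomorphism that is the identity outside a rectangle and is given in it by
$$(x,y)\mapsto(x+\varphi(x)\chi(y),\ y),$$
where $\varphi$ and $\chi$ are $C^1$ functions with compact supports in $(0,l)$ and $(0,l')$, the set $B(\varphi)$ is $c$-porous for some $c$, and $\varphi'(x)\chi(y)>-1$. By the form of $h$ in the charts, the conjugate of a bump by $h^{\pm1}$ is a bump. So $h$ normalizes the group $\Gamma$ generated by all bumps.

\begin{lema}\label{bumps}
The group $\langle\Gamma,h\rangle$ does not contain $F_2$.
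\end{lema}

\begin{proof}
Otherwise $\Gamma$ contains a free group $H$ of rank two, since it is normal with cyclic quotient. Then $H$ lies in a group $\Gamma'$ generated by finitely many bumps. Let $O$ be an open neighbourhood of $\Sigma$ disjoint from their rectangles, so that $\Gamma'$ acts trivially on $O$.

Take $p\in S\setminus O$. By Theorem \ref{flat}, both horizontal half-leaves from $p$ enter $O\setminus\Sigma$. Thickening the leaf segment between two such points, we get an immersion
$$\iota:[t_1,t_2]\times Y\to S\setminus\Sigma,\qquad Y=[-\delta,\delta],\quad t_1<0<t_2,$$
of the form $z\mapsto\pm z+c$ in the charts, with $\iota(0,0)=p$ and $\iota(\{t_1,t_2\}\times Y)\subset O$. There are no closed leaves, so each segment $\sigma_y=\iota([t_1,t_2]\times\{y\})$ is embedded.

Let $g$ be one of the generating bumps, with rectangle of width $l$. The endpoints of $\sigma_y$ are outside this rectangle, so $\sigma_y$ meets it in at most $(t_2-t_1)/l$ complete horizontal crossings. Hence $g$ preserves $\sigma_y$. We write $g(\iota(x,y))=\iota(g_y(x),y)$, and extend $g_y$ to $\R$ by the identity. The formula for $g$ shows that $g_y(x)$ and $g_y'(x)>0$ are continuous in $(y,x)$, and that $B(g_y)$ lies in the union of at most $(t_2-t_1)/l$ isometric copies of $B(\varphi)$. So $(g_y)_y\in\cP_c(Y)$, by Lemma \ref{porous}.

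Restriction to the segments $\sigma_y$ thus defines a homomorphism $\Gamma'\to\cP_c(Y)$. By Theorem \ref{nofree}, its kernel meets $H$ in a non-trivial normal subgroup of $H$. This subgroup acts trivially on the image of $\iota$, which is a neighbourhood of $p$. Finitely many of these neighbourhoods cover $S\setminus O$, and Lemma \ref{normal} gives a non-trivial element of $H$ that acts trivially on $S$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pa}]
Take a rectangle $V$ so small that $V\cap h^{\pm1}(V)=\emptyset$. As in \S\ref{s:generator}, Lemma \ref{psi} provides two $C^{1+\alpha}$ bumps $g_1,g_2$ in $V$ whose restrictions to a horizontal segment $\sigma\subset V$ satisfy the hypotheses of Theorem \ref{chain}. Put
$$f=g_1\circ h^{-1}g_2h .$$
This is a $C^{1+\alpha}$ diffeomorphism that belongs to $\Gamma$, so $\langle h,f\rangle$ does not contain $F_2$ by Lemma \ref{bumps}. On $V$ we have $f=g_1$ and $hfh^{-1}=g_2$. Hence for large $N$ restriction to $\sigma$ maps $\langle f^N,hf^Nh^{-1}\rangle$ onto a copy of $F$.
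\end{proof}

\end{document}
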